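# A short proof that the Mandelbrot set is locally connected at a dense set of infinitely renormalizable parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang proved that the Mandelbrot set $M$ is locally connected at a set of infinitely renormalizable parameters dense in $\partial M$. We give a proof without puzzles, parameter rays or the Yoccoz inequality. The small connected neighborhoods come from the connectedness of $M$ and a compactness argument.

## 1. Introduction

Let $f_c(z)=z^2+c$. A *renormalization* of $f_c$ is a quadratic-like restriction $f_c^n:U\to V$ with $n\ge2$, $0\in U$ and connected Julia set. The parameter $c$ is *infinitely renormalizable* if this operation can be repeated indefinitely.

We say that $M$ is *locally connected at $c$* if $c$ has arbitrarily small connected, relatively open neighborhoods in $M$. This is the stronger of the two usual definitions.

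**Theorem** (Jiang [J]). *The infinitely renormalizable parameters $c\in\partial M$ at which $M$ is locally connected are dense in $\partial M$.*

Infinitely renormalizable parameters are easily obtained by nesting small copies of $M$. The difficulty, as Jiang points out [J, Remark 1], is to control the parts of $M$ attached to these copies.

**Previous proofs.** Jiang encloses the copies in parameter puzzle pieces, which he builds near Misiurewicz points at every level of renormalization.

The shortest earlier route I know is the Douady–Hubbard construction of nested limbs; see [M2, §3], and [L] for a quantitative form. It can start at any hyperbolic component, so it also gives the Theorem. It relies on the decomposition of $M$ into wakes and limbs, and on the Yoccoz inequality [H].

One can also nest copies after quoting local connectivity at Misiurewicz points [T, S] or on boundaries of hyperbolic components [H, S]. The difficulty then lies in the quoted theorem. Schleicher's proofs [S] avoid the Yoccoz inequality, but use the landing theory of parameter rays and the Branch Theorem.

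Much deeper methods treat prescribed combinatorics; see [Du, KKL]. To my knowledge, local connectivity of all of $M$ remains open.

**What is new.** The new part is the proof of the Proposition in §3, whose statement is a case of a theorem of Yoccoz [H]. As in the usual description of limbs [H, M3], we sort parameters by the period of the dynamic rays landing at a given periodic point. But we never locate the resulting sets, estimate their size, or prove that they are connected. We only observe that a suitable small loop meets finitely many of them. Deleting those from the part of $M$ inside the loop leaves a connected neighborhood.

The Theorem then follows by nesting, as in [J] and [M2].

## 2. Classical facts

Call $c$ *indifferent* if $f_c$ has an indifferent cycle. "Ray" always means an external ray in the dynamical plane.

**(A)** $M$ is compact and connected [DH1]. The map $f_c$ has at most one nonrepelling cycle [D]. If it has one then $c\in M$, and if that cycle is indifferent then $c\in\partial M$. (See [CG, Chapters VI and VIII].)

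**(B)** Let $c\in M$.

1. Every periodic ray lands at a repelling or parabolic periodic point [M1, Theorem 18.10].
2. Every repelling periodic point is the landing point of a periodic ray. Periodic rays landing at the same point have the same period [M1, Theorem 18.11 and Lemma 18.12].
3. If a periodic ray lands at a repelling point, then for all nearby parameters the ray of the same angle lands at the continuation of that point [GM, Appendix B].

A *copy map* is a continuous injection $\sigma:M\to M$ such that, for every $x\in M$, the map $f_{\sigma(x)}$ has a renormalization hybrid equivalent to $f_x$.

**(C)** Every open subset of $\mathbb C$ meeting $\partial M$ contains the image of a copy map [DH2, Chapter V], [Mc].

Fact (C) says nothing about what is attached to the copy. The appendix recalls its standard derivation from results that Jiang also quotes.

## 3. Small connected neighborhoods

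An irrationally indifferent periodic point of $f_{c_0}$ continues holomorphically to a periodic point $z(c)$ of $f_c$, with multiplier $\lambda(c)$. Call $c_0$ *regular* if $f_{c_0}$ has such a point and $\lambda'(c_0)\ne0$.

**Lemma.** *All but countably many indifferent parameters are regular.*

*Proof.* Fix $n$, and $\omega$ with $|\omega|=1$. The resultant in $z$ of $f_c^n(z)-z$ and $(f_c^n)'(z)-\omega$ is a polynomial in $c$. It is nonzero at $c=0$, since $z^2$ has no indifferent cycle. Therefore

$$f_c^n\text{ has a fixed point of multiplier }\omega\text{ for only finitely many }c. \tag{1}$$

So there are only countably many parabolic parameters. Also, the multiplier $\lambda$ is nonconstant near any irrationally indifferent point of the curve $\{(c,z):f_c^n(z)=z\}$. Those points at which $\lambda'=0$ are thus isolated, and so countable. ∎

**Proposition.** *$M$ is locally connected at every regular parameter $c_0$.*

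*Proof.* Let $n$ be the period of $z(c)$, and write $\lambda(c)=e^{-2\pi i w}$. Since $\lambda'(c_0)\neq0$, we can use $w$ as a coordinate near $c_0$. We identify $c$ with $w$, so that $c_0$ is an irrational real number.

Let $D$ be any sufficiently small open disc centered at $c_0$, and let $D^+$ and $D^-$ be its open upper and lower halves. The point $z(c)$ is repelling on $D^+$, indifferent on the real diameter, and attracting on $D^-$. In particular $D\setminus D^+\subset M$. We will find a connected open neighborhood of $c_0$ in $M$ that lies in $D$.

**Step 1: Sorting by ray period.** For $q\ge1$ put

$$E_q=\{c\in M\cap D:\ \text{a ray of exact period } q \text{ lands at } z(c)\}.$$

By (B1) and (B2), these sets are pairwise disjoint, cover $M\cap D^+$, and miss $D^-\cup\{c_0\}$. By (B3),

$$E_q\cap D^+\ \text{is open in } M. \tag{2}$$

We claim also that

$$E_q\ \text{is closed in } D. \tag{3}$$

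Let $c\in (M\cap D)\setminus E_q$. If $c\in D^+$, then $c$ lies in some other $E_{q'}$, and (2) gives a neighborhood of $c$ missing $E_q$.

If $c\notin D^+$, then the cycle of $z(c)$ is the only nonrepelling cycle. No ray of period $q$ lands on this cycle, since a forward image of that ray would land at $z(c)$. By (B1), the finitely many rays of period $q$ all land at repelling points, which differ from $z(c)$. By (B3), their landing points still differ from $z(c')$ for $c'$ near $c$. This proves (3).

**Step 2: From each rational $r\in D$ there is a path that, apart from its initial point, lies in $M\cap D^+$.** This is the classical satellite bifurcation. Choose $m\geq 1$ with $\lambda(r)^m=1$. At $c=r$, the point $z(r)$ is a multiple root of $f_c^{nm}(z)=z$. For $c\ne r$ nearby, all roots are simple by (1). So a second branch of roots passes through $z(r)$. It has a holomorphic Puiseux parametrization $\zeta(s)$ with $c=r+s^k$.

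The multiplier $\mu(s)=(f_c^{nm})'(\zeta(s))$ satisfies $\mu(0)=1$ and is nonconstant by (1). Hence $|\mu|<1$ on some short segment $(0,s_0]$ of the $s$-plane. On this segment $\zeta(s)$ is attracting. It is not on the cycle of $z(c)$, being close to $z(c)$ but different from it. By (A), $c\in M$ and $z(c)$ is repelling, as required.

**Step 3: A loop around $c_0$ meeting only finitely many $E_q$.** Choose rationals $a<c_0<b$ in $D$. Take the paths of Step 2 from $a$ and from $b$, and join their other ends by a straight segment $S\subset D^+$. This gives a path $\Gamma$ from $a$ to $b$ that lies in $D^+$ except for its endpoints.

By (2) and connectedness, each of the two paths, minus its initial point, lies in a single $E_q$. By (3), its initial point lies there too. By (2) again, the compact set $S\cap M$ is covered by finitely many $E_q$. So for some $Q$,

$$\Gamma\cap M\subset E_1\cup\dots\cup E_Q .$$

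Let $\Delta$ be the open disc with diameter $[a,b]$, and close up $\Gamma$ with the lower semicircle of $\partial\Delta$. Let $\Omega$ be the open set of points about which this loop has nonzero winding number. Then $\overline\Omega\subset D$, and $\partial\Omega$ lies on the loop. Hence

$$E_q\cap\partial\Omega=\emptyset\qquad\text{for } q>Q. \tag{4}$$

Since $\Gamma$ can be deformed through $D^+$ to the upper semicircle, we also have $\Omega\setminus D^+=\Delta\setminus D^+$.

**Step 4: The neighborhood.** Put

$$G=(M\cap\Omega)\setminus(E_1\cup\dots\cup E_Q).$$

Then $c_0\in G\subset D$, and $G$ is open in $M$ by (3). It remains to show that $G$ is connected.

The set $G\setminus D^+$ contains the open half-disc $\Delta\cap D^-$ and lies in its closure, so it is connected. Suppose that $G$ is the disjoint union of two sets $X$ and $Y$ that are open in $M$. We may assume $G\setminus D^+\subset X$. Then $Y\subset D^+$, so $Y$ is the union of the sets $Y\cap E_q$ with $q>Q$.

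Each of these sets is open in $M$ by (2). Each is also compact, by (3) and the identity

$$Y\cap E_q=(E_q\cap\overline\Omega)\setminus X,$$

which follows from (4). None contains $c_0$. Since $M$ is connected, they are all empty. Thus $Y=\emptyset$, and $G$ is connected. ∎

## 4. Proof of the Theorem

Let $N$ be an open set meeting $\partial M$. We construct copy maps $\sigma_1,\sigma_2,\dots$ and connected, relatively open sets $G_k\subset M$ such that the compositions $\tau_k=\sigma_1\circ\dots\circ\sigma_k$ satisfy

$$\tau_1(M)\subset N,\qquad \tau_{k+1}(M)\subset G_k,\qquad \operatorname{diam}G_k<1/k .$$

Fact (C) gives $\sigma_1$. Suppose $\tau_k$ has been constructed. Copy maps send indifferent parameters to indifferent parameters, because being attracting and being repelling are invariant under topological conjugacy. The main cardioid curve consists of uncountably many indifferent parameters, and $\tau_k$ is injective. By the Lemma, this curve contains a point $x$ such that $\tau_k(x)$ is regular.

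The Proposition gives a connected, relatively open set $G_k\ni\tau_k(x)$ of diameter less than $1/k$. The set $\tau_k^{-1}(G_k)$ is a neighborhood in $M$ of $x\in\partial M$. By (C), it contains the image of a copy map $\sigma_{k+1}$. This completes the induction.

The nonempty compact sets $\tau_k(M)$ decrease, so they have a common point $c\in N$. This point lies in every $G_k$, so $M$ is locally connected at $c$. Every $G_k$ contains an indifferent parameter, so $c\in\partial M$.

Finally, write $x_0=c$ and $x_k=\tau_k^{-1}(c)$. Then $x_k=\sigma_{k+1}(x_{k+1})$, so each $f_{x_k}$ has a renormalization hybrid equivalent to $f_{x_{k+1}}$. Hence $c$ is infinitely renormalizable. ∎

**Remark.** Choosing two points $x$ with disjoint neighborhoods at each stage gives a Cantor set of such parameters in $N$.

## Appendix: the standard derivation of (C)

This argument is not new; see [DH2, Chapter V], [EE] and [Mc]. It uses three results also quoted in [J]: density of Misiurewicz parameters in $\partial M$, transversality at those parameters, and the theorem on Mandelbrot-like families.

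Take a Misiurewicz parameter $c_0$ in the given open set. Thus $0$ is not periodic, and $f_{c_0}^m(c_0)=p(c_0)$, where $p(c)$ is a repelling point of period $\ell$ and multiplier $\rho(c)$. Transversality says that $f_c^m(c)-p(c)$ has a simple zero at $c_0$.

Let $\psi_c$ be the entire linearizing map, with $\psi_c(0)=p(c)$, $\psi_c'(0)=1$ and $f_c^\ell(\psi_c(y))=\psi_c(\rho(c)y)$. The function $\psi_{c_0}$ has a zero, because the preimages of $0$ under iterates of $f_{c_0}^\ell$ accumulate at $p(c_0)$. This zero is simple because $0$ is not periodic. Let $u(c)$ be its continuation.

Near $(c_0,0)$ we can write $f_c^{m+1}(z)=\psi_c\big(v(c)+z^2B(c,z)\big)$, where $v$ has a simple zero at $c_0$ and $B(c_0,0)\ne0$. Therefore

$$f_c^{m+1+j\ell}(z)=\psi_c\Big(u(c)+\rho(c)^j\big[v_j(c)+z^2B(c,z)\big]\Big),\qquad v_j=v-\rho^{-j}u .$$

Since $v_j\to v$, there are zeros $c_j\to c_0$ of $v_j$. Put $\varepsilon_j=\rho(c_j)^{-j}$ and $c=c_j+\varepsilon_j^2\xi$. As $j\varepsilon_j^2\to0$, we have $\varepsilon_j\rho(c)^j\to1$. Hence, locally uniformly in $(\xi,\zeta)\in\mathbb C^2$,

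$$\varepsilon_j^{-1}f_c^{m+1+j\ell}(\varepsilon_j\zeta)\longrightarrow \psi_{c_0}'(u(c_0))\big(v'(c_0)\,\xi+B(c_0,0)\,\zeta^2\big).$$

After linear changes of coordinates, the limit is $\zeta^2+\xi$. So for large $j$, the maps on the left restrict to a holomorphic family of quadratic-like maps onto $\{|\zeta|<10\}$, parametrized by $|\xi|<4$. The critical orbit escapes when $|\xi|\ge3$. The critical value winds once around the critical point as $\xi$ traverses $|\xi|=3$.

For such a family, straightening is a homeomorphism from the connectedness locus onto $M$ [DH2, Chapter IV]. Its inverse is a copy map, whose image tends to $c_0$ as $j\to\infty$. ∎
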